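\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\veps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\null\hfill\rule{4pt}{5pt}\bigskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\title{Diffusive corrections for self-propelled agents\\ by the method of moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbaro and Degond have shown, by a formal Chapman-Enskog expansion, that the kinetic Cucker-Smale model with noise and self-propulsion is described up to $O(\veps^2)$ by a compressible Navier-Stokes system. We give a short and elementary proof of their theorem, with the same coefficients and in any dimension. The distribution function is not expanded and no operator is inverted. The two moments which are needed to close the momentum balance are read from a single exact identity, by Gaussian integration by parts. Under the smoothness which the formal expansion presupposes, the argument also provides an actual error estimate.
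\end{abstract}

\medskip
\noindent
\textbf{Key words:} Cucker-Smale model, self-propulsion, Fokker-Planck equation, Navier-Stokes corrections, method of moments, Maxwellian iteration.

\medskip
\noindent
\textbf{AMS subject classification:} 35Q84, 35Q35, 82C40, 92D50.

\section{Introduction}
\label{sec:intro}

Velocity alignment is the basic mechanism of the swarming models of Vicsek et al.\ \cite{Vicsek} and of Cucker and Smale \cite{CS}. Fluid equations for such systems have been postulated from symmetry arguments in \cite{TT}. For agents of fixed speed, they have been derived from a kinetic equation in \cite{DM} and supplemented with diffusion in \cite{DY}. Barbaro and Degond \cite{BD} have studied agents of variable speed subject to alignment, noise and self-propulsion. At leading order, they find an isothermal Euler system with relaxation. Their main derivation \cite[Theorem 5.2]{BD} gives the next order, which is a Navier-Stokes system. This system is what allows them to reach Self-Organized Hydrodynamic models in which mass and orientation are convected at different speeds. Later works have treated regimes of stronger self-propulsion \cite{BC, ABCD}. For related models without self-propulsion, the Euler limit has been justified by relative entropy in \cite{KMT, ST}. None of these works returns to the Navier-Stokes corrections, and we know of no proof of that theorem besides the original one.

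The original proof \cite[Appendices A and C]{BD} computes the first corrector of the distribution function. It solves the linearized collision equation in a weighted Sobolev space, by the Lax-Milgram theorem and the Gaussian Poincar\'e inequality. It eliminates the time derivatives with the Euler equations, splits the source into five elementary functions and inverts the operator on each of them. The corrector is finally integrated against polynomials, which calls for Gaussian moments up to order six.

The purpose of this work is to show that all these steps can be avoided. The momentum balance contains only two unknown moments, the stress and the heat flux. Each is the average of a polynomial eigenfunction of the adjoint collision operator, and testing the kinetic equation against this polynomial gives the moment directly. The time derivatives drop out by themselves. What remains is to differentiate the self-propulsion force twice.

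The principle of this approach is classical: it is the moment method of Grad \cite{Grad49}, combined with the Maxwellian iteration of Ikenberry and Truesdell \cite{IT}. It has been advocated as a replacement for the Chapman-Enskog expansion in \cite{ZY}, for lattice Boltzmann schemes. The polynomial eigenfunctions of Fokker-Planck collision operators are well known, and are used to compute transport coefficients in \cite{AO, Karlin}. Comparing a distribution with a Gaussian through integration by parts is the idea of Stein \cite{Stein}. The closest earlier work is that of Romanczuk and Schimansky-Geier \cite{RS}, who write the moment hierarchy of the same particle model in dimension two. They close it by assumptions which, in particular, set the heat flux to zero, whereas this flux contributes at the Navier-Stokes order. Our contribution is to carry out the iteration for this model, in a form which needs almost no computation and keeps track of the remainders.

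Section \ref{sec:setting} presents the model and specifies the meaning of the orders of magnitude. The stress and the heat flux are computed in Section \ref{sec:moments}. The theorem is stated and proved in Section \ref{sec:NS}, and Section \ref{sec:conclu} concludes. An appendix, which is not needed for the theorem, deals with the initial layer. No result of \cite{BD} is used.

\section{Setting of the problem}
\label{sec:setting}

\subsection{The kinetic model}

We fix a comfort speed $a>0$, a self-propulsion time $\tau>0$, an alignment time $\sigma>0$, a noise intensity $D>0$ and a constant $k_R \geq 0$ which measures the range of the interaction. We set
$$ T = \sigma D, \qquad \gamma = \frac{1}{\tau a^2}, \qquad \kappa = a^2 - (d+2) T, \qquad F(v) = \gamma \, (a^2 - |v|^2) \, v . $$
Here, $T$ is the temperature and $F$ is the self-propulsion force. The constant $\kappa$ may have either sign. For small $\veps>0$, the distribution $f = f^\veps(x,v,t)$ of the agents, with $x, v \in \R^d$ and $t \in [0,{\mathcal T}]$, solves
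\begin{equation}
\partial_t f + \nabla_x \cdot (v f) + \nabla_v \cdot \Big( \big( F + \frac{\veps}{\sigma} u^1 \big) f \Big) = \frac{1}{\veps \sigma} \nabla_v \cdot \big( (v-u) f + T \nabla_v f \big),
\label{eq:kin}
\end{equation}
with an initial datum $f_I$ independent of $\veps$, where
$$ \rho = \int f \, dv, \qquad \rho u = \int v f \, dv, \qquad u^1 = k_R \big( \Delta_x u + 2 (\nabla_x \ln \rho \cdot \nabla_x) u \big). $$
This is the equation to which \cite[Theorem 5.2]{BD} refers, divided by $\veps$. The dependence of $f$, $\rho$ and $u$ on $\veps$ is left implicit.

\subsection{Orders of magnitude}

The theorem of \cite{BD} is formal: the solution is supposed to exist, and differentiation is supposed to preserve orders of magnitude. We make these conventions explicit. For each $\veps$, we assume that $f$ is smooth and decays rapidly in $v$ together with its derivatives, locally uniformly in $(x,t)$. Let $I \subset [0,{\mathcal T}]$ be an interval. We write $g = O(\veps^k)$ if $\veps^{-k} g$ and each of its derivatives in $(x,t)$ are bounded on compact subsets of $\R^d \times I$, uniformly as $\veps \to 0$. Our standing hypothesis is
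\begin{equation}
\rho>0, \qquad \frac{1}{\rho} = O(1), \qquad \int v^\alpha f \, dv = O(1) \quad \mbox{for every multi-index } \alpha.
\tag{H}
\label{H}
\end{equation}
It implies that $u$ and $u^1$ are $O(1)$. We do not assume that $f$ is close to equilibrium. The choice $I = (0,{\mathcal T}]$ is allowed and leaves room for an initial layer.

\section{Properties of the moments}
\label{sec:moments}

Let $w = v-u$. For a polynomial $\phi(w)$, we set $\av{\phi} = \int \phi f \, dv$, and we denote by $\E[\phi]$ the average of $\phi$ for the centered Gaussian of covariance $T \, \Id$. Thus, $\av{1} = \rho$ and $\av{w} = 0$. The symbols $\partial_i$, $\nabla$, $\Delta$ without the subscript $x$ act on $w$, and we put $L = w \cdot \nabla - T \Delta$. Integration by parts gives the first of the following formulas, and the other two follow from it:
\begin{equation}
\E[w_i \phi] = T \, \E[\partial_i \phi], \qquad \E[(w_i w_j - T \delta_{ij}) \phi] = T^2 \, \E[\partial_i \partial_j \phi], \qquad \E[L \phi] = 0.
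\label{eq:ibp}
\end{equation}

\subsection{The moment identity}

We introduce the acceleration of an agent relative to the mean flow,
$$ G = F(v) + \frac{\veps}{\sigma} u^1 - (\partial_t + v \cdot \nabla_x) u . $$
By \eqref{H}, it is a polynomial in $w$ with $O(1)$ coefficients.

\begin{lemma}
Let $\phi(w)$ be a polynomial with constant coefficients.

\noindent (i) We have the exact identity
\begin{equation}
\av{L \phi} = \veps \sigma \big( \av{G \cdot \nabla \phi} - \partial_t \av{\phi} - \nabla_x \cdot \av{v \phi} \big).
\label{eq:identity}
\end{equation}

\noindent (ii) We have $\av{\phi} = \rho \, \E[\phi] + O(\veps)$. By linearity, this extends to polynomials with $O(1)$ coefficients.

\noindent (iii) If $\E[\phi] = 0$ and $\E[\nabla \phi] = 0$, then $\av{L \phi} = \veps \sigma \rho \, \E[G \cdot \nabla \phi] + O(\veps^2)$.
\label{lem:moments}
\end{lemma}

\pf{Proof.} (i) We multiply \eqref{eq:kin} by $\phi(v - u(x,t))$ and integrate by parts in $v$. The last term of $G$ arises when $\partial_t + v \cdot \nabla_x$ falls on $\phi(v-u)$.

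(ii) Let $\phi$ be homogeneous of degree $n \geq 1$, so that $L \phi = n \phi - T \Delta \phi$. The right-hand side of \eqref{eq:identity} is $O(\veps)$ by \eqref{H}, and $\E[L\phi]=0$. Hence
$$ n \av{\phi} = T \av{\Delta \phi} + O(\veps), \qquad n \, \E[\phi] = T \, \E[\Delta \phi]. $$
Since $\av{1} = \rho$, the claim follows by induction on $n$.

(iii) By \eqref{eq:ibp}, $\E[v \phi] = u \, \E[\phi] + T \, \E[\nabla \phi] = 0$. So (ii) shows that $\av{\phi}$ and $\av{v \phi}$ are $O(\veps)$, and that $\av{G \cdot \nabla \phi} = \rho \, \E[G \cdot \nabla \phi] + O(\veps)$. We insert this into \eqref{eq:identity}. \fin

\subsection{Stress and heat flux}

We define the stress $P$ and the heat flux $q$ by
$$ P = \av{H}, \quad H = w \otimes w - T \, \Id, \qquad \quad q = \av{\Theta}, \quad \Theta = \big( |w|^2 - (d+2) T \big) w, $$
and we use the notation
\begin{equation}
\mu = \sigma T, \quad \lambda = 2 \gamma \mu, \quad \pi = \frac{\lambda}{2} \rho \, (|u|^2 - \kappa), \quad {\mathcal E}(u) = \frac12 \big( \nabla_x u + (\nabla_x u)^T \big).
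\label{eq:coef}
\end{equation}

\begin{lemma}
We have $P = \veps P_1 + O(\veps^2)$ and $q = \veps q_1 + O(\veps^2)$, where
$$ P_1 = - \mu \rho \, {\mathcal E}(u) - \pi \, \Id - \lambda \rho \, u \otimes u, \qquad q_1 = - \lambda (d+2) T \rho u . $$
\label{lem:Pq}
\end{lemma}

\pf{Proof.} We have $LH = 2H$, $L \Theta = 3 \Theta$ and $\partial_j \Theta_i = (\tr H) \delta_{ij} + 2 H_{ij}$. The polynomials $H$ and $\Theta$ and their first derivatives have zero Gaussian average, so that Lemma \ref{lem:moments} (iii) applies to their components. The derivatives of $G$ are
$$ \partial_j G_i = \gamma \big( (a^2 - |v|^2) \delta_{ij} - 2 v_i v_j \big) - \partial_{x_j} u_i, \qquad \Delta G = \nabla (\nabla \cdot G) = - 2 (d+2) \gamma \, v . $$
Using \eqref{eq:ibp}, $\E[v] = u$ and $\E[v \otimes v] = u \otimes u + T \, \Id$, we get
\begin{align*}
\E[G \cdot \nabla H_{ij}] &= \E[w_i G_j + w_j G_i] = T \, \E[\partial_i G_j + \partial_j G_i] \\
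&= 2T \big( \gamma (\kappa - |u|^2) \delta_{ij} - 2 \gamma u_i u_j - {\mathcal E}(u)_{ij} \big), \\[2mm]
\E[(G \cdot \nabla) \Theta] &= \E[(\tr H) G + 2 H G] = T^2 \, \E[\Delta G + 2 \nabla (\nabla \cdot G)] = - 6 (d+2) \gamma T^2 u .
\end{align*}
Multiplied by $\sigma \rho/2$ and $\sigma \rho/3$ respectively, these expressions are $P_1$ and $q_1$. \fin

\section{Diffusive corrections}
\label{sec:NS}

\subsection{The Navier-Stokes system with self-propulsion}

The system of Barbaro and Degond is
\begin{align}
&\partial_t \rho + \nabla_x \cdot (\rho u) = 0, \label{eq:NS1} \\
&\partial_t (\rho u) + \lambda^\veps \nabla_x \cdot (\rho u \otimes u) + \nabla_x \pi^\veps = - \frac{1}{\tau^\veps} \rho u \Big( \frac{|u|^2}{a^2} - \chi^\veps \Big) + \veps \mu \nabla_x \cdot (\rho \, {\mathcal E}(u)) \nonumber \\
&\qquad + \frac{\veps k_R}{\sigma} \big( \rho \Delta_x u + 2 (\nabla_x \rho \cdot \nabla_x) u \big) + \frac{\veps \lambda}{2} \rho \Big[ (\nabla_x \cdot u) u + \nabla_x \frac{|u|^2}{2} + (u \cdot \nabla_x) u \Big], \label{eq:NS2}
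\end{align}
where $\mu$, $\lambda = 2\sigma T/(\tau a^2)$, $\pi$ and ${\mathcal E}(u)$ are given by \eqref{eq:coef} and
\begin{align*}
&\lambda^\veps = 1 - \veps \lambda, \qquad \pi^\veps = T \rho - \veps \pi, \qquad \frac{1}{\tau^\veps} = \frac{1}{\tau} \Big( 1 - \frac{\veps \lambda}{2} (d+8) \Big), \\
&\chi^\veps = \frac{1 - \frac{\veps \lambda}{2} (d+2) - (d+2) \frac{T}{a^2} \big( 1 - \frac{\veps \lambda}{2} (d+4) \big)}{1 - \frac{\veps \lambda}{2} (d+8)} .
\end{align*}

\begin{theorem}
Let $f$ be a solution of \eqref{eq:kin} satisfying \eqref{H}.

\noindent (i) Its moments $(\rho, \rho u)$ satisfy \eqref{eq:NS1} exactly, and \eqref{eq:NS2} up to a remainder $O(\veps^2)$.

\noindent (ii) Let $(\bar \rho, \bar u)$ be a solution of \eqref{eq:NS1}, \eqref{eq:NS2} on a time interval $[t_0,t_1] \subset I$, equal to $(\rho,u)$ at $t_0$. Assume that $\bar \rho$, $1/\bar \rho$ and $\bar u$ are $O(1)$ and that $\sup_{x,t,\veps} |\bar u| < \infty$. Then, on this interval,
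$$ (\rho, \rho u) = (\bar \rho, \bar \rho \bar u) + O(\veps^2). $$
\label{thm:NS}
\end{theorem}

\noindent
Part (i) is all that the proof of \cite[Theorem 5.2]{BD} establishes. The conclusion of (ii) is inferred there formally from (i). We prove both.

\pf{Proof of (i).} Integrating \eqref{eq:kin} against $1$ gives \eqref{eq:NS1}. Integrating against $v$ gives
$$ \partial_t (\rho u) + \nabla_x \cdot (\rho u \otimes u + T \rho \, \Id + P) = \av{F} + \frac{\veps}{\sigma} \rho u^1. $$
Up to terms linear in $w$, whose average vanishes, we have
$$ |v|^2 v = \big( |u|^2 + (d+2) T \big) u + (\tr H) u + 2 H u + \Theta . $$
This leads to the exact balance
\begin{equation}
\partial_t (\rho u) + \nabla_x \cdot (\rho u \otimes u) + T \nabla_x \rho = \gamma \rho (\kappa - |u|^2) u + \frac{\veps}{\sigma} \rho u^1 - {\mathcal B}(P,q),
\label{eq:exact}
\end{equation}
where ${\mathcal B}(P,q) = \nabla_x \cdot P + \gamma \big( (\tr P) u + 2 P u + q \big)$. By Lemma \ref{lem:Pq}, ${\mathcal B}(P,q) = \veps {\mathcal B}(P_1,q_1) + O(\veps^2)$. Since $\gamma \mu = \lambda/2$,
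\begin{align*}
- {\mathcal B}(P_1,q_1) = {} & \mu \nabla_x \cdot (\rho \, {\mathcal E}(u)) + \nabla_x \pi + \lambda \nabla_x \cdot (\rho u \otimes u) + \frac{\lambda}{2} \rho \big[ (\nabla_x \cdot u) u + 2 {\mathcal E}(u) u \big] \\
& + \gamma \big[ (d+2) \pi + 3 \lambda \rho |u|^2 + \lambda (d+2) T \rho \big] u .
\end{align*}
We have $2 {\mathcal E}(u) u = \nabla_x (|u|^2/2) + (u \cdot \nabla_x) u$, so the first line supplies the corresponding terms of \eqref{eq:NS2}. The second line combines with $\gamma \rho (\kappa - |u|^2) u$ into $\rho u$ times
$$ \gamma (\kappa - |u|^2) + \frac{\veps \lambda}{2} \gamma \big[ (d+8) |u|^2 - (d+2) \big( a^2 - (d+4) T \big) \big] = - \frac{1}{\tau^\veps} \Big( \frac{|u|^2}{a^2} - \chi^\veps \Big). $$
Finally, $\veps \rho u^1/\sigma$ is the term of \eqref{eq:NS2} which contains $k_R$. \fin

\pf{Proof of (ii).} In the variables $W = (\sqrt T \ln \rho, u)$, system \eqref{eq:NS1}, \eqref{eq:NS2} reads
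$$ \partial_t W + \sum_k A_k(u) \partial_{x_k} W = \big( 0, \gamma (\kappa - |u|^2) u \big) + \veps N[W], \qquad A_k(u) = u_k \, \Id + \sqrt T \begin{pmatrix} 0 & e_k^T \\ e_k & 0 \end{pmatrix}, $$
where $(e_k)$ is the canonical basis, and $N[W]$ is a fixed polynomial in $u$ and in the first and second space derivatives of $W$. By (i), the difference $Z = W - \bar W$ solves
$$ \partial_t Z + \sum_k A_k(\bar u) \partial_{x_k} Z + B Z = \veps \sum_{|\beta| \leq 2} B_\beta \, \partial_x^\beta Z + r, \qquad Z|_{t=t_0} = 0, $$
with $O(1)$ matrices $B$, $B_\beta$ and with $r = O(\veps^2)$. We apply the usual energy estimate for symmetric hyperbolic systems \cite{Friedrichs}, treating the right-hand side as a source. Let $\nu = \sup |\bar u| + \sqrt T$ and let $\Omega_t$ be the ball of center $0$ and radius $R + \nu (t_1 - t)$, with $R>0$ arbitrary. We apply $\partial_x^\alpha$ with $|\alpha| \leq m$, multiply by $\partial_x^\alpha Z$ and integrate over $\Omega_t$. The boundary terms have the right sign, because $\| \sum_k n_k A_k(\bar u) \| \leq \nu$ for any unit vector $n$. Gronwall's lemma gives
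\begin{equation}
E_m := \sup_t \| Z \|_{H^m(\Omega_t)} \leq C_m \Big( \veps E_{m+2} + \int_{t_0}^{t_1} \| r \|_{H^m(\Omega_t)} \, dt \Big) \leq C'_m (\veps E_{m+2} + \veps^2).
\label{eq:energy}
\end{equation}
Since $E_{m+4}$ is bounded, two applications of \eqref{eq:energy} give $E_m \leq C''_m \veps^2$ for every $m$. The Sobolev embedding then bounds the space derivatives of $Z$, and the equation bounds its time derivatives. So $Z = O(\veps^2)$. \fin

\subsection{Comments}

The Euler limit \cite[Theorem 4.1]{BD} is contained in the first steps of the argument. Indeed, Lemma \ref{lem:moments} (ii) shows that the limiting moments are those of a local Maxwellian and that $P$ and $q$ are $O(\veps)$. Letting $\veps \to 0$ in \eqref{eq:exact} then gives the isothermal Euler system with the force $\gamma \rho (\kappa - |u|^2) u$. The phase transition of \cite{BD} corresponds to the change of sign of $\kappa$.

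Lemma \ref{lem:Pq} also explains the structure of \eqref{eq:NS2}. The three terms of $P_1$ are the viscosity, the pressure correction and the change of the convection speed. The last two come from the Gaussian average of the Jacobian of $F$. The heat flux comes from the second derivatives of $F$, and its only effect is to shift $\chi^\veps$.

\section{Conclusion and perspectives}
\label{sec:conclu}

We have recovered the Navier-Stokes system of \cite{BD} by applying one moment identity to two polynomials. As in \cite{BD}, the existence and the uniform smoothness of the solutions are assumed, and deriving \eqref{H} from conditions on $f_I$ is a separate question which we have not addressed. Lemma \ref{lem:moments} only uses the fact that $F$ is a polynomial, so the same method is available for other polynomial propulsion laws. It does not apply as it stands when self-propulsion is as strong as alignment, since the equilibria are then no longer Gaussian.

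\appendix
\section{Appendix: the initial layer}

For a general $f_I$, the time derivatives of the moments are not bounded near $t=0$, and Theorem \ref{thm:NS} (ii) must be used with $t_0>0$. The fluid system can nevertheless be started at $t=0$ if its data are shifted by $O(\veps)$. This effect is familiar for the Boltzmann equation \cite{Grad63}. In this appendix, $g = O(\delta)$, for a positive function $\delta(\veps,t)$, only means that $g/\delta$ and each of its \emph{space} derivatives are bounded on compact subsets of $\R^d \times [0,{\mathcal T}]$, uniformly as $\veps \to 0$. We set
$$ \eta = \veps + e^{-t/(\sigma \veps)}, \qquad z = \veps \sigma \, {\mathcal B}(P/2, q/3). $$
The initial value of $z/\veps$ depends on $f_I$ only. It vanishes if $f_I$ is a local Maxwellian of temperature $T$.

\begin{proposition}
Assume \eqref{H} in this sense. Let $(\bar \rho, \bar u)$ solve \eqref{eq:NS1}, \eqref{eq:NS2} on $[0,{\mathcal T}]$, with $(\bar \rho, \bar \rho \bar u) = (\rho, \rho u - z)$ at $t=0$. Assume that $\bar \rho$, $1/\bar \rho$ and $\bar u$ are $O(1)$ and that $\sup_{x,t,\veps} |\bar u| < \infty$. Then $(\rho, \rho u) = (\bar \rho, \bar \rho \bar u) + O(\veps \eta)$.
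\end{proposition}

\pf{Proof.} By \eqref{eq:NS1} and \eqref{eq:exact}, which are exact, $\partial_t \rho$ and $\partial_t u$ are $O(1)$, and so are the coefficients of $G$. Let $y_\phi = \av{\phi} - \rho \, \E[\phi]$. It vanishes if $\phi$ has degree at most one. If $\phi$ is homogeneous of degree $n \geq 2$, identity \eqref{eq:identity} gives
$$ \veps \sigma \partial_t y_\phi + n y_\phi = T y_{\Delta \phi} + O(\veps). $$
Since $\veps \sigma \partial_t \eta + n \eta \geq \eta$ and $\eta|_{t=0} \geq 1$, comparison with a multiple of $\eta$ and induction on $n$ give $y_\phi = O(\eta)$. In particular, $P$ and $q$ are $O(\eta)$ and $z = O(\veps \eta)$. Keeping the time derivative in \eqref{eq:identity}, the computation of Lemma \ref{lem:Pq} now yields
$$ P + \frac{\veps \sigma}{2} \partial_t P = \veps P_1 + O(\veps \eta), \qquad q + \frac{\veps \sigma}{3} \partial_t q = \veps q_1 + O(\veps \eta). $$
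As $\partial_t u = O(1)$, it follows that ${\mathcal B}(P,q) + \partial_t z = \veps {\mathcal B}(P_1,q_1) + O(\veps \eta)$. In view of \eqref{eq:exact}, the pair $(\rho, \rho u - z)$ satisfies \eqref{eq:NS1}, \eqref{eq:NS2} up to $O(\veps \eta)$. It has the same initial data as $(\bar \rho, \bar \rho \bar u)$, and $\int_0^{\mathcal T} \veps \eta \, dt \leq ({\mathcal T} + \sigma) \veps^2$. Therefore \eqref{eq:energy} holds for their difference, which is consequently $O(\veps^2)$. Adding $z$ back gives the result. \fin

\begin{thebibliography}{99}

\bibitem{ABCD} P. Aceves-S\'anchez, M. Bostan, J. A. Carrillo and P. Degond, Hydrodynamic limits for kinetic flocking models of Cucker-Smale type, Math. Biosci. Eng., 16 (2019), 7883--7910.

\bibitem{AO} M. W. Anderson and T. M. O'Neil, Eigenfunctions and eigenvalues of the Dougherty collision operator, Phys. Plasmas, 14 (2007), 052103.

\bibitem{BD} A. B. T. Barbaro and P. Degond, Phase transition and diffusion among socially interacting self-propelled agents, Discrete Contin. Dyn. Syst. Ser. B, 19 (2014), 1249--1278. Statements are numbered as in arXiv:1207.1926.

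\bibitem{BC} M. Bostan and J. A. Carrillo, Reduced fluid models for self-propelled particles interacting through alignment, Math. Models Methods Appl. Sci., 27 (2017), 1255--1299.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control, 52 (2007), 852--862.

\bibitem{DM} P. Degond and S. Motsch, Continuum limit of self-driven particles with orientation interaction, Math. Models Methods Appl. Sci., 18 (2008), 1193--1215.

\bibitem{DY} P. Degond and T. Yang, Diffusion in a continuum model of self-propelled particles with alignment interaction, arXiv:1002.2716 (2010).

\bibitem{Friedrichs} K. O. Friedrichs, Symmetric hyperbolic linear differential equations, Comm. Pure Appl. Math., 7 (1954), 345--392.

\bibitem{Grad49} H. Grad, On the kinetic theory of rarefied gases, Comm. Pure Appl. Math., 2 (1949), 331--407.

\bibitem{Grad63} H. Grad, Asymptotic theory of the Boltzmann equation, Phys. Fluids, 6 (1963), 147--181.

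\bibitem{IT} E. Ikenberry and C. Truesdell, On the pressures and the flux of energy in a gas according to Maxwell's kinetic theory, I, J. Rational Mech. Anal., 5 (1956), 1--54.

\bibitem{Karlin} I. Karlin, Fock-space representation of the Lebowitz-Frisch-Helfand kinetic model, arXiv:2608.25833 (2026).

\bibitem{KMT} T. K. Karper, A. Mellet and K. Trivisa, Hydrodynamic limit of the kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci., 25 (2015), 131--163.

\bibitem{RS} P. Romanczuk and L. Schimansky-Geier, Mean-field theory of collective motion due to velocity alignment, arXiv:1107.1623 (2011).

\bibitem{ST} R. Shvydkoy and C. Tan, Isothermal hydrodynamic limit for kinetic flocking models with nonlinear velocity alignment, arXiv:2609.30457 (2026).

\bibitem{Stein} C. Stein, A bound for the error in the normal approximation to the distribution of a sum of dependent random variables, Proc. Sixth Berkeley Symp. Math. Statist. Probab., Vol. 2 (1972), 583--602.

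\bibitem{TT} J. Toner and Y. Tu, Long-range order in a two-dimensional dynamical XY model: how birds fly together, Phys. Rev. Lett., 75 (1995), 4326--4329.

\bibitem{Vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen and O. Shochet, Novel type of phase transition in a system of self-driven particles, Phys. Rev. Lett., 75 (1995), 1226--1229.

\bibitem{ZY} W. Zhao and W.-A. Yong, Maxwell iteration for the lattice Boltzmann method with diffusive scaling, Phys. Rev. E, 95 (2017), 033311.

\end{thebibliography}

\end{document}
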